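\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ts}{{\tilde\sigma}}
\newcommand{\spinc}{spin$^c$}

\title{Observable Geometries \\ of a Matrix Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A maximal family of commuting observables determines a space of
events, called a spatialization. We study these spaces for the algebra
of smooth $n\times n$ matrix functions on the sphere $S^d$. A finite
polyhedron occurs for large $n$ if and only if it has a
$d$-dimensional fundamental class in $K$-homology. For a closed smooth
$d$-manifold this means that it is \spinc. The closed connected
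topological manifolds that occur for $4\times4$ matrices over $S^4$
are exactly the orientable four-manifolds, and smaller matrices do not
give them all.
\end{abstract}

\section{The problem of plurality}

A quantum measurement gives access only to observables that commute.
Suppose that space-time is described by an algebra, as Geroch proposed
\cite{Geroch}, and that this algebra is noncommutative \cite{ParZap}.
Then events exist only relative to a choice of commuting observables.
Parfionov and Romashev \cite{ParRom} called the passage from a
commutative subalgebra to its Gel'fand space a {\it spatialization},
and asked whether one algebra can give different spaces. In the algebra
of smooth $2\times2$ matrix functions on the plane they found two
subalgebras whose spaces are two circles and two lines. These
subalgebras are not in fact maximal, and the maximal ones that contain
them have the same spectrum (Section~6).

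The phenomenon itself is real. Many simple $C^*$-algebras have
infinitely many Cartan subalgebras with non-homeomorphic spectra
\cite{LiRen,Li}. For algebras of matrix functions, however, the Cartan
condition is very rigid. By the description of Li and Renault
\cite{LiRen}, the spectrum is then an unbranched covering of the base,
so that over $S^d$, $d\ge2$, it is a disjoint union of spheres. General
commutative subalgebras allow the eigenvalues to collide
\cite{GrovePed}. Kettner \cite[Lemma 4.7]{Kettner} showed that a
commutative $C^*$-subalgebra containing the centre gives a branched
covering of the base. Branched coverings have also been related to
conditional expectations \cite{PavTro}, and obstructions to embeddings
and homomorphisms into matrix bundles are studied in
\cite{Chirvasitu,HirPhi}. As far as we know, the spaces that actually
arise from maximal commutative subalgebras have not been determined.

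Branched coverings are plentiful: by Alexander's theorem
\cite{Alexander}, every closed orientable PL manifold covers a sphere.
Chamseddine, Connes and Mukhanov \cite{CCM} used coverings of $S^4$ to
obtain all closed spin four-manifolds from representations of one system of
commutation relations. In a spatialization the ambient algebra is fixed
in advance, and the sheets of the covering have to be realized as
mutually orthogonal eigenlines of matrices. So one may ask
{\it which spaces can be observed in a given algebra of matrix
functions}.

We answer this for finite polyhedra and large matrices over any sphere
of dimension $d\ge2$ (Theorem~\ref{all}). For closed connected
manifolds and $d\le4$ we answer it with the least matrix size that
serves them all (Theorem~\ref{low}). The obstruction lies in
$K$-homology. That families of commuting matrices define $K$-homology
classes goes back to Segal \cite{Segal}, see also \cite{DadNem}, and the
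resulting \spinc\ condition resembles the one found for D-branes in
\cite{FreedWitten}. Our main step is the converse construction. It
realizes a given class so that the joint spectrum is the given space
itself and the subalgebra is maximal.

\section{Spatializations and splittings}

Manifolds are second countable and have no boundary. Let $X$ be a smooth
manifold of dimension $d\ge2$, and let $\A_n(X)$ be the algebra of
smooth functions on $X$ with values in complex $n\times n$ matrices.
Let $\B\subset\A_n(X)$ be a maximal commutative $*$-subalgebra. It
coincides with its commutant, so it is also maximal among all
commutative subalgebras. Its Gel'fand space is the set of non-zero
homomorphisms $\B\to\C$ with the topology of pointwise convergence. Any
space homeomorphic to such a Gel'fand space is called a
{\it spatialization} of $\A_n(X)$.

Let $M$ be a locally compact Hausdorff space and $f:M\to X$ a proper map
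with finite fibres. If $f^{-1}(x_0)=\{y_1,\dots,y_r\}$, then the preimage
of a small neighbourhood $V$ of $x_0$ is a disjoint union of open sets
$W_i\ni y_i$, which shrink to $y_i$ as $V$ shrinks to $x_0$. We call
them the {\it clusters} at $x_0$. We use the following notions.
\begin{enumerate}
\item {\bf A splitting} along $f$ over an open set $U\subset X$ is a
smooth Hermitian vector bundle $E$ over $U$ with orthogonal
decompositions
\[ E_x=\bigoplus_{f(y)=x}E_y,\qquad E_y\ne0 . \]
We require that, for every cluster $W_i$ at a point $x_0\in U$, the
projection $P_i(x)$ onto the sum of the $E_y$ with $y\in W_i\cap
f^{-1}(x)$ be smooth in $x$ near $x_0$.
\item {\bf A tight splitting} is one for which every smooth local
section of ${\rm End}\,E$ that preserves all the $E_y$ is scalar on each
of them.
\item {\bf A regular point} is a point $x\in U$ over which all the $E_y$
are lines.
\end{enumerate}

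\begin{lemma}\label{dense}
For a tight splitting, the map $f$ is open over $U$, the regular points
form a dense open subset of $U$, and $f$ is a covering over this subset.
\end{lemma}

\begin{proof}
The rank of $P_i$ is locally constant and positive, so each small
cluster maps onto its base $V$. Hence $f$ is open, and a cluster of rank
one maps homeomorphically. In any ball in $U$ choose $x_0$ with the
largest number of preimages. Near $x_0$ each cluster has exactly one
point over each $x$, so the $E_y$ are the fibres of the subbundles
${\rm im}\,P_i$. Every endomorphism of such a subbundle preserves all
the $E_y$, and tightness forces its rank to be one.
\end{proof}

\begin{proposition}\label{dict}
A space $M$ is a spatialization of $\A_n(X)$ if and only if the trivial
bundle $X\times\C^n$ has a tight splitting along some $f:M\to X$.
\end{proposition}

\begin{proof}
Let $M$ be the Gel'fand space of $\B$. Since $\B$ contains the centre
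$C^\infty(X)$, a character $y$ restricts to the evaluation at a point
$x=f(y)$, and $f$ is continuous. By the Cayley--Hamilton theorem, $y(b)$
is an eigenvalue of $b(x)$. Hence $y$ factors through the commutative
$*$-algebra of matrices $\B(x)$, and $f^{-1}(x)$ is the set of
characters of $\B(x)$. Let $E_y$ be the joint eigenspaces.

Fix $x_0$ with fibre $y_1,\dots,y_r$, and a self-adjoint $b\in\B$ that
separates these points. For $x$ in a small neighbourhood $V$ of $x_0$,
the spectrum of $b(x)$ lies in disjoint open intervals around the
$y_i(b)$, and the corresponding spectral projections $P_i(x)$ are
smooth. Let $W_i$ be the open set of those $y\in f^{-1}V$ for which
$y(b)$ lies in the $i$-th interval. For $c\in\B$, $y\in W_i$ and
$x=f(y)$ we have
\begin{equation}\label{est}
|y(c)-y_i(c)|\le\|(c(x)-y_i(c))P_i(x)\| ,
\end{equation}
and the right side tends to $0$ as $x\to x_0$. Thus the $W_i$ shrink to
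the $y_i$. So $f$ is closed with finite fibres, hence proper, $M$ is
locally compact, and we have a splitting. If a local section $a$
preserves all the $E_y$ and $\psi$ is a cut-off function, then $\psi a$
commutes with $\B$ and so lies in $\B$. This is tightness.

Conversely, given a tight splitting, let $\B$ consist of all $b$ that
act on each $E_y$ by a scalar $y(b)$. It contains the elements
$\psi P_i$, so $\B(x)$ is spanned by the projections onto the $E_y$.
An element commuting with $\B$ therefore preserves all the $E_y$, and
lies in $\B$ by tightness. So $\B$ is maximal, and by the first part its
characters are the points of $M$. The functions $y\mapsto y(b)$ are
continuous on $M$ by (\ref{est}), and those with $b=\psi P_i$ generate
the topology of $M$.
\end{proof}

The next lemma lets us extend a splitting over a set where all its
sheets come together.

\begin{lemma}\label{extend}
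Let $V$ be a smooth manifold and $S\subset V$ a closed nowhere dense
set. Let $f:W\to V$ be proper with finite fibres, with exactly one point
over each point of $S$. Let $E$ be a tight splitting over $V\setminus S$
and $t$ a smooth unitary trivialization of $E$, of rank $m$. After a
homotopy of $t$, the splitting carried over by $t$, together with
$E_y=\C^m$ over $S$, is a tight splitting of $V\times\C^m$.
\end{lemma}

\begin{proof}
At a point of $S$ there is one cluster and its projection is $1$, so we
obtain a splitting for every $t$. By Lemma~\ref{dense} we can choose
distinct regular points $x_1,x_2,\dots$ of $V\setminus S$, with no
accumulation point in $V\setminus S$, such that each point of $S$ is an
accumulation point of both the even and the odd terms. The group $U(m)$
is connected. So we can deform $t$ in a locally finite family of small
disjoint balls around the $x_j$, until the lines over $x_j$ are the
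coordinate axes for even $j$ and the lines of the Fourier basis for odd
$j$. If a smooth section $a$ preserves all the $E_y$ near $z\in S$, then
$a(z)$ is diagonal in both bases, hence scalar.
\end{proof}

\begin{lemma}\label{stab}
Every spatialization of $\A_n(S^d)$ is a spatialization of
$\A_{n+1}(S^d)$.
\end{lemma}

\begin{proof}
Regard $S^d$ as the unit sphere of $\C\times\R^{d-1}$, and consider the
double branched covering $(w,v)\mapsto(w^2/|w|,v)$ of $S^d$ by itself.
Put $E_{(w,v)}=\C\,(1,w/|w|)$ for $w\ne0$, and $E_{(0,v)}=\C^2$. This is
a splitting of $S^d\times\C^2$. It is tight, because a matrix that
preserves all the lines $\C\,(1,\zeta)$, $|\zeta|=1$, is scalar. Call it
the model.

Choose small closed round balls $D$ and $D'$ of regular points for the
given splitting along $f:M\to S^d$ and for the model. A smooth map from
a ball to a unitary group extends over the sphere. So we may assume that
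near these balls both splittings are given by the coordinate axes. Add
one trivial line to the given splitting and $n-1$ trivial lines to the
model, each with its own copy of $S^d$ as a new sheet. Remove the
interiors of $D$ and $D'$, and glue the bases, the bundles and the
$n+1$ sheets along the boundaries. Do this so that the two sheets of the
model meet one sheet of $M$ and the new sheet of the given splitting.

We obtain a tight splitting of the trivial bundle of rank $n+1$ over
$S^d\#S^d=S^d$. Its space is $M$ with $n$ balls removed and refilled.
Of these, $n-1$ are refilled by balls. The last is refilled by a sphere
with two holes, one of which is capped by a ball, and this is again a
ball. So the space is homeomorphic to $M$.
\end{proof}

\section{The fundamental class of a spatialization}

For a second countable locally compact space $Y$, let
$K_d(Y)=KK^d(C_0(Y),\C)$ be its locally finite complex $K$-homology. We
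list what we need; the general facts can be found in
\cite{HigsonRoe,Kasparov}.
\begin{enumerate}
\item {\bf Functoriality.} Classes can be pushed forward by proper maps
and restricted to open subsets, and these operations commute. Disjoint
unions go to products. For closed $Z\subset Y$ the sequence
$K_d(Z)\to K_d(Y)\to K_d(Y\setminus Z)$ is exact.

\item {\bf Cells.} The group $K_d(\R^{d-k})$ is $\Z$ for even $k$ and
$0$ for odd $k$. An open embedding $\R^d\to\R^d$ acts on $K_d(\R^d)$ by
its local degree $\pm1$.

\item {\bf Poincar\'e duality.} A \spinc\ $d$-manifold $X$ has a
fundamental class $[X]\in K_d(X)$, which restricts to that of any open
subset. On an open cell it is the generator given by the orientation.
For open $V\subset X$ of finite homotopy type, the map
$[E]\mapsto[E]\cap[V]$ is an isomorphism from the $K$-theory of vector
bundles on $V$ to $K_d(V)$.

\item {\bf The class of a splitting.} Let $X$ be \spinc, and let $E$ be
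a splitting over $U$. A function $u\in C_0(f^{-1}U)$ acts on $E_y$ by
$u(y)$. The smoothness of the $P_i$ and the shrinking of the clusters
show that this gives a homomorphism
$C_0(f^{-1}U)\to C_0(U,{\rm End}\,E)$. It defines a class
$\{E\}\in KK(C_0(f^{-1}U),C_0(U))$, and we take the Kasparov product
\[ \kappa(E)=\{E\}\otimes[U]\in K_d(f^{-1}U). \]
This class is compatible with restriction. If $V\subset U$ is open and
$W$ is open and closed in $f^{-1}V$, the $E_y$ with $y\in W$ form a
subbundle $E_W$ over $V$. By the definition of the cap product,
\begin{equation}\label{cap}
f_*\bigl(\kappa(E)|_W\bigr)=[E_W]\cap[V].
\end{equation}

\item {\bf A $K$-orientation} of a topological $d$-manifold $M$ is a
class in $K_d(M)$ that restricts to a generator on every open $d$-cell.
By item~2 it orients $M$. A closed smooth manifold has a $K$-orientation
if and only if it is \spinc. One direction is item~3. For the other,
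Atiyah duality turns a $K$-orientation into a $K$-theory Thom class of
the normal bundle. The cohomology Thom class $\theta$ then survives in
the Atiyah--Hirzebruch spectral sequence, so that
$0=Sq^3_{\Z}\theta=W_3(M)\,\theta$. An orientable manifold with $W_3=0$
is \spinc.
\end{enumerate}

\begin{proposition}\label{necessary}
Let $X$ be \spinc, and let $M$ be a second countable spatialization of
$\A_n(X)$. Then every non-empty open subset of $M$ contains an open
subset homeomorphic to $\R^d$. Moreover, there is a class
$\alpha\in K_d(M)$ that restricts to a generator on every such subset.
\end{proposition}

\begin{proof}
Take the splitting $E$ of Proposition~\ref{dict} and put
$\alpha=\kappa(E)$. By Lemma~\ref{dense}, every non-empty open set
$O\subset M$ contains a cluster $W$ that is mapped homeomorphically onto
a ball $V$ of regular points. The bundle $E_W$ is a trivial line bundle,
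so $\alpha|_W$ is a generator by (\ref{cap}). If $O\cong\R^d$, then
$\alpha|_O$ is a generator by item~2.
\end{proof}

\section{Realization procedure}

We now start from a class and construct a splitting. Let $X$ be $S^d$ or
$\R^d$, with a triangulation whose links are spheres. We also allow
$S^d$ to be cut into just two $d$-simplices with a common boundary. Let
$M$ be a non-empty locally finite simplicial complex that is a union of
$d$-simplices. Let $f:M\to X$ be a proper map that sends each simplex
$\ts$ affinely and bijectively onto a simplex $\sigma$. Open simplices
are written $\sigma^\circ$. Suppose that a class $\alpha\in K_d(M)$
satisfies
\begin{equation}\label{orient}
f_*(\alpha|_{\tilde\tau^\circ})=[\tau^\circ]
\quad\mbox{for every $d$-simplex }\tilde\tau .
\end{equation}

We need standard neighbourhoods of the open simplices. Let $\sigma$ have
codimension $k$, and let $x$ lie in the interior of a simplex
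$\tau\supset\sigma$, with barycentric coordinates $x_v$. Let
$r(x)\in\sigma^\circ$ have coordinates proportional to
$(x_v)_{v\in\sigma}$, and put
\[ \xi(x)=\Bigl(x_w\big/\min_{v\in\sigma}x_v\Bigr)_{w\notin\sigma},
\qquad \rho(x)=\max_w\xi_w(x), \]
with $\rho=0$ on $\sigma^\circ$. The set $N_\sigma=\{\rho<1\}$ is open,
and $(r,\xi)$ identifies it with the product of $\sigma^\circ$ and the
open cone over the link. Thus
\[ N_\sigma\cong\sigma^\circ\times\R^k,\qquad
N_\sigma\setminus\sigma^\circ\simeq S^{k-1}. \]
For different $\sigma$ of the same dimension these sets are disjoint.
The same formulas define $N_\ts\subset M$, and $f^{-1}N_\sigma$ is the
disjoint union of the $N_\ts$ with $\ts$ over $\sigma$.

Since $N_\sigma\cong\R^d$, there is an integer $m(\ts)$ with
\begin{equation}\label{mult}
f_*(\alpha|_{N_\ts})=m(\ts)\,[N_\sigma].
\end{equation}
Restrict this to $N_\sigma\cap\tau^\circ$, where $\tau\supset\sigma$ is
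any $d$-simplex. By (\ref{orient}), $m(\ts)$ is the number of
$d$-simplices over $\tau$ that contain $\ts$. In particular
$m(\ts)\ge1$.

\begin{proposition}\label{realize}
Suppose that $2m(\ts)\ge k-1$ for every simplex $\ts$ of codimension
$k$. If $X=\R^4$, this need not be assumed for the vertices. Then
$X\times\C^n$ has a tight splitting along $f$, where $n$ is the number
of $d$-simplices of $M$ over one $d$-simplex of $X$.
\end{proposition}

\begin{proof}
Recall that for $m'\ge m$ the map $\pi_jU(m)\to\pi_jU(m')$ is onto if
$j\le2m$ and bijective if $j<2m$. Let $U_k$ be the union of the open
simplices of $X$ of codimension at most $k$. It is an open set. We
construct tight splittings $E^k$ over $U_k$, $0\le k\le d$, such that
\begin{equation}\label{ind}
\kappa(E^k)=\alpha|_{f^{-1}U_k}\qquad\mbox{for }k<d .
\end{equation}
For $E^0$ take one trivial line for each open $d$-simplex of $M$. Then
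(\ref{ind}) follows from (\ref{cap}) and (\ref{orient}). Suppose that
$E^{k-1}$ has been constructed.

\medskip\noindent{\bf Extension.} Let $\sigma$ have codimension $k$.
Over $N_\sigma\setminus\sigma^\circ=N_\sigma\cap U_{k-1}$, the bundle
$E^{k-1}$ is the sum of the subbundles $E_\ts$ that belong to the sets
$N_\ts\setminus\ts^\circ$. Each of them is a tight splitting. Write
$m=m(\ts)$. By (\ref{cap}), (\ref{ind}) and (\ref{mult}),
\[ [E_\ts]\cap[N_\sigma\setminus\sigma^\circ]
=m\,[N_\sigma\setminus\sigma^\circ]. \]
By Poincar\'e duality, $E_\ts$ has rank $m$ and is stably trivial. Its
base has the homotopy type of $S^{k-1}$ and $2m\ge k-1$, so it is
trivial. For the vertices of $\R^4$ we use instead that every complex
bundle over $S^3$ is trivial.

Choose smooth unitary trivializations $t_\ts$ and apply
Lemma~\ref{extend} to the maps $N_\ts\to N_\sigma$. Gluing the resulting
trivial bundles to $E^{k-1}$ gives a tight splitting $E'$ over $U_k$.
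The homotopy classes of the $t_\ts$ are still at our disposal. If $k=d$,
put $E^d=E'$ and pass to the last step.

\medskip\noindent{\bf Correction.} Let $k<d$. Let $Z$ be the disjoint
union of the cells $\ts^\circ$ of codimension $k$, and let $i$ be its
closed inclusion into $f^{-1}U_k$. By exactness,
\[ \kappa(E')-\alpha|_{f^{-1}U_k}=i_*c,\qquad
c\in K_d(Z)=\prod_\ts K_d(\ts^\circ). \]
For odd $k$ this group vanishes, and we put $E^k=E'$.

Let $k$ be even. Replace each $t_\ts$ by $g_\ts t_\ts$, where
$g_\ts:N_\sigma\setminus\sigma^\circ\to U(m(\ts))$ is smooth and is
chosen within its homotopy class by Lemma~\ref{extend}. Call the new
splitting $E''$. We claim that
\begin{equation}\label{diff}
\kappa(E'')-\kappa(E')=i_*c',
\end{equation}
where the component of $c'$ in $K_d(\ts^\circ)=\Z$ is, up to a fixed
sign, the class of $g_\ts$ in $\pi_{k-1}U=\Z$. Since
$k-1\le2m(\ts)$, this class can be any integer. So we can make $c'=-c$,
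and then $E^k=E''$ satisfies (\ref{ind}).

\medskip\noindent{\bf Proof of (\ref{diff}).} Let $N$ be the union of
the $N_\sigma$ of codimension $k$, and let $C=\{\rho\le1/2\}\subset N$.
The set $C$ is closed in $U_k$, and $r$ is proper on it. Put
$\chi=\min(1,2\rho)$ on $N$ and $\chi=1$ elsewhere. Let $I:E'\to E''$ be
the identification over $U_{k-1}$. The bundle map $\chi I$ extends by
zero to $U_k$, intertwines the two actions of $C_0(f^{-1}U_k)$, and is
unitary outside $C$. These actions are by compact operators. Hence
$\{E''\}-\{E'\}$ is represented by the graded module of sections of
$E''\oplus E'$ vanishing at infinity, with the odd operator $F$ formed
from $\chi I$ and its adjoint. We apply three homotopies to this
Kasparov module.

First, $F^2-1$ is supported in $C$, so we may pass to the sections that
vanish outside $N$. The homotopy is given by the sections over
$U_k\times[0,1]$ that vanish on $(U_k\setminus N)\times\{1\}$.

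Second, let $h_s:f^{-1}N\to f^{-1}N$, $0\le s\le1$, keep $r$ and
multiply $\xi$ by $s$. Let $u\in C_0(f^{-1}U_k)$ act as $u\circ h_s$.
These actions commute with $F$. The homotopy $h_s$ is proper on
$f^{-1}C$, so $(F^2-1)(u\circ h_s)$ vanishes at infinity on
$N\times[0,1]$, and we have a homotopy of Kasparov modules. At $s=0$ the
action factors through $C_0(Z)$. On the summand belonging to $\ts$ it is
scalar, both bundles are $N_\sigma\times\C^{m(\ts)}$, and $\chi I$ is
$\chi g_\ts$.

Third, deform $g_\ts$ to a map that depends only on $\xi$. The summand
becomes the external product of the identity of $C_0(\sigma^\circ)$ with
the element of $K^0(\R^k)$ given by the clutching map $g_\ts$. This
element is the Bott element multiplied by the class of $g_\ts$ in
$\pi_{k-1}U$. The Bott element is a $KK$-equivalence, and $[N_\sigma]$
generates $K_d(N_\sigma)$. Taking the product with $[N]$ gives
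(\ref{diff}).

\medskip\noindent{\bf Triviality of the bundle.} We now have a tight
splitting $E^d$ of rank $n$ over $X$. If $X=\R^d$, the bundle is
trivial. If $X=S^d$, fix a vertex $\tilde v$ of $M$ with image $v$. The
bundle is trivial over $S^d\setminus\{v\}$ and over $N_v$, so it is
determined by a clutching class in $\pi_{d-1}U(n)$. Replacing
$t_{\tilde v}$ by $g\,t_{\tilde v}$ changes this class by the image of
$[g]\in\pi_{d-1}U(m(\tilde v))$. Since $d-1\le2m(\tilde v)$, we can make
it zero, and Lemma~\ref{extend} again keeps the splitting tight. A
topologically trivial Hermitian bundle has a smooth unitary
trivialization, which completes the proof.
\end{proof}

\section{The observable geometries}

\begin{theorem}\label{all}
Let $d\ge2$ and let $M$ be a non-empty finite simplicial complex. The
following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is a spatialization of $\A_n(S^d)$ for some $n$.
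\item[(b)] $M$ is a spatialization of $\A_n(S^d)$ for all sufficiently
large $n$.
\item[(c)] $M$ is a union of $d$-simplices, and some class in $K_d(M)$
restricts to a generator on each open $d$-simplex.
\end{enumerate}
If $M$ satisfies (c) and has $s$ simplices of dimension $d$, then every
$n\ge(d+1)!\,s/2$ will do. A closed smooth $d$-manifold satisfies these
conditions if and only if it is \spinc.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). The interior of a maximal simplex is open in
$M$, so (a) implies (c) by Proposition~\ref{necessary} and invariance of
domain.

Assume (c), with the class $\alpha$, and pass to the barycentric
subdivision. The class $\alpha$ is still a generator on each open
$d$-simplex. As in Alexander's construction \cite{Alexander}, send the
barycentre of each $j$-simplex to the $j$-th vertex of the standard
simplex $\Delta^d$. Write $S^d=\Delta_+\cup\Delta_-$ as the double of
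$\Delta^d$. The two halves induce opposite orientations on $\Delta^d$.
So each $d$-simplex of the subdivision can be sent to exactly one of
them in such a way that (\ref{orient}) holds. These maps agree on the
$(d-1)$-skeleton and define $f:M\to S^d$.

Let $\ts$ have codimension $k\ge1$. The number $m(\ts)$ counts the
$d$-simplices containing $\ts$ over either half, so their total number
is $2m(\ts)$. In particular, every $(d-1)$-simplex lies in at least two
$d$-simplices. A $d$-simplex containing $\ts$ has $k$ facets that
contain $\ts$, and across them it has $k$ different neighbours. Hence
$2m(\ts)\ge k+1$. Propositions~\ref{realize} and~\ref{dict} give (a)
with $n=(d+1)!\,s/2$, and Lemma~\ref{stab} gives (b).

For a triangulated manifold, a class as in (c) is the same as a
$K$-orientation, by item~2 of Section~3. The last statement now follows
from item~5.
\end{proof}

Thus any finite collection of closed \spinc\ $d$-manifolds can be
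observed in a single algebra $\A_n(S^d)$. Being a branched covering of
the sphere is not enough. The simply connected five-manifold
$SU(3)/SO(3)$ is a branched covering of $S^5$, but it has $W_3\ne0$, so
it is not a spatialization of any $\A_n(S^5)$.

Up to the physical dimension the size of the matrices can be fixed, and
no triangulation has to be assumed. We use the following results. Every
closed connected oriented PL manifold of dimension $d=2$ or $3$ is a
$d$-fold PL branched covering of $S^d$. This is classical for $d=2$, and
is due to Hilden and Montesinos for $d=3$ \cite{Hilden,Montesinos}.
Piergallini and Zuddas \cite{PieZud}, extending \cite{Piergallini},
proved that a connected oriented open PL four-manifold is a four-fold PL
branched covering of $S^4$ minus a tame copy of its space of ends. Every
connected non-compact four-manifold is smoothable \cite{Quinn}, and
every orientable smooth four-manifold, compact or not, is \spinc\
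\cite{TeiVogt}.

\begin{theorem}\label{low}
Let $d=2$, $3$ or $4$.
\begin{enumerate}
\item[(a)] For $n\ge d$, a closed connected topological manifold is a
spatialization of $\A_n(S^d)$ if and only if it is orientable and has
dimension $d$.
\item[(b)] For $n<d$, the torus $T^d$ is not a spatialization of
$\A_n(S^d)$.
\item[(c)] Every connected orientable four-manifold with one end is a
spatialization of $\A_4(\R^4)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (c). By the results quoted, $M$ is smoothable and \spinc,
and there is a proper four-fold PL branched covering $f:M\to\R^4$.
Choose triangulations for which $f$ is simplicial. It preserves the
orientation of every four-simplex, so $\alpha=[M]$ satisfies
(\ref{orient}). The inequality $2m(\ts)\ge k-1$ is automatic for
$k\le3$. Propositions~\ref{realize} and~\ref{dict} give (c).

In (a), necessity follows from Proposition~\ref{necessary} and item~5 of
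Section~3. For sufficiency it is enough to take $n=d$, by
Lemma~\ref{stab}. Orientable manifolds of dimension $2$ or $3$ are
smoothable and spin, so the argument just given applies to their
$d$-fold coverings of $S^d$. Let $d=4$ and $y\in M$. The manifold
$M\setminus\{y\}$ has one end, so we have a tight splitting of
$\R^4\times\C^4$ along a proper map $M\setminus\{y\}\to\R^4$. As in
\cite{PieZud}, pass to the one-point compactifications. This gives
$f:M\to S^4$ with $f^{-1}(\infty)=\{y\}$. Lemma~\ref{extend}, with
$S=\{\infty\}$, gives a tight splitting of $S^4\times\C^4$ along $f$.

For (b), a spatialization gives a finite-to-one open map $T^d\to S^d$
with $n$ points in a generic fibre, by Lemma~\ref{dense}. Berstein and
Edmonds \cite{BerEdm} proved that the degree of a finite-to-one open map
of closed connected orientable manifolds is at least the ratio of their
rational cup-lengths. Here this ratio is $d$.
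\end{proof}

Part (c) includes $\R\times\Sigma$ for every connected non-compact
orientable three-manifold $\Sigma$. So the single algebra $\A_4(\R^4)$
contains the topology of every globally hyperbolic space-time with such
a Cauchy surface. For $d\ge5$ the matrix size in Theorem~\ref{all}
depends on $M$, and we have not determined its least value.

Both theorems concern topology, and this is unavoidable. Suppose that
$\B\cong C^\infty(M)$ for a smooth manifold $M$. Then $f$ is smooth. The
right side of (\ref{est}) is $O({\rm dist}(x,x_0))$, and applying this
to local coordinates on $M$ shows that $df$ is injective. So $f$ is an
unbranched covering, and over $S^d$ the manifold $M$ is a union of
spheres. Every other manifold is observed with singularities of the
differential structure along the branch set.

\section{An example}

Let us return to the algebra $\A_2(\R^2)$ of \cite{ParRom}. The
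subalgebra $\cal P$ considered there consists of the diagonal matrices
that are $2\pi$-periodic functions of the first coordinate alone. The
subalgebra $\cal Q$ consists of the matrices with $a_{11}=a_{22}$ and
$a_{12}=a_{21}$ that depend on the second coordinate alone. Neither
contains the centre, so neither is maximal. Their commutants are
obtained by allowing arbitrary dependence on both coordinates. These
commutants are maximal commutative and are conjugate by a constant
unitary matrix. Both give a pair of planes.

The conclusion of \cite{ParRom} nevertheless holds in this same algebra.
Identify $\R^2$ with $\C$. For a non-zero polynomial $p(z)$ without
multiple roots, put
\[ \B_p=\bigl\{a\in\A_2(\R^2):\ a_{11}=a_{22},\quad
|p|\,a_{21}=p\,a_{12}\bigr\}. \]
Consider the curve $\Sigma_p=\{(z,w):w^2=p(z)\}$, projected to the
$z$-plane. Put $E_{(z,w)}=\C\,(1,w/|w|)$ for $w\ne0$, and
$E_{(z,0)}=\C^2$. This is a tight splitting, for the same reason as the
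model in Lemma~\ref{stab}. The matrix functions that are scalar on all
these subspaces are exactly the elements of $\B_p$. By
Proposition~\ref{dict}, $\B_p$ is a maximal commutative $*$-subalgebra
with Gel'fand space $\Sigma_p$.

For $p=1$ we recover the commutant of $\cal Q$ and its two planes. The
choice $p=z$ gives one plane, and $p=z^2-1$ gives a cylinder. A
polynomial of degree $2g+1$ gives a surface of genus $g$ with one
puncture. Distinct maximal commutative subalgebras never commute with
each other, so no two of these infinitely many geometries can be seen in
the same measurement.

\end{document}
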